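\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\newcommand{\td}{\mathinner{\ldotp\ldotp}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Fits}{\textsc{Fits}}
\newcommand{\last}{\mathit{last}}

\title{Validating the $\pi$ and $\pi'$ failure functions with plain arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi_w$ and $\pi'_w$ be the Morris-Pratt and Knuth-Morris-Pratt failure
functions of a word $w$. An integer array is revealed entry by entry, and we
must decide whether it is such a function and find a witness $w$ over a
smallest alphabet. Gawrychowski, Je\.z and Je\.z solved this for $\pi$ in real
time with $\Oh(n\log\log n)$ bits of memory, and for $\pi'$ in $\Oh(n\log n)$
time, later improved to $\Oh(n)$. We give short proofs of both results, with
the linear bound for $\pi'$. The algorithms use only arrays, and the word
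combinatorics behind them comes from a one-line fact about two periods.
\end{abstract}

\section{Introduction}

The pattern matching algorithms of Morris and Pratt~\cite{MP} and of Knuth,
Morris and Pratt~\cite{KMP} recover from a mismatch by consulting a table of
borders of the pattern. The first uses the \emph{border array} $\pi$, the
second the \emph{strict border array} $\pi'$.

We consider the inverse task, called \emph{validation}: decide whether a given
array is the table of some word, and if it is, find such a word with as few
distinct letters as possible. An \emph{online} algorithm answers after every
entry. It is \emph{real time} if it spends constant worst-case time on each.
The model is the unit-cost RAM with words of $\Theta(\log n)$ bits.

Border arrays can be validated online in linear time~\cite{Franek,DLL05}.
Duval, Lecroq and Lefebvre~\cite{DLL09} obtained logarithmic time per entry by
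relating the array to the string matching automaton. Gawrychowski, Je\.z and
Je\.z~\cite{GJJ09} gave a real time algorithm with $\Oh(n\log\log n)$ bits of
memory. They bound the depth of the $\pi'$ forest, show by a case analysis that
a window of $\pi'$ has few distinct values of each magnitude, store shared
ancestor lists for every magnitude, and copy these lists under a priority
schedule.

We reprove their theorem by running the textbook construction of the automaton
in the background, two edges per entry. No scheduling is needed, because at
this pace every edge is ready before it is asked for. A single threshold
handles the memory: apart from $\Oh(n/\log n)$ exceptions, every edge leads to
the next state, to a small state, or to one fixed state.

For $\pi'$, the online algorithm of~\cite{GJJ09} takes $\Oh(n\log n)$ time and
compares fragments of the input using an online suffix tree. The linear time
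version~\cite{GJJ14} adds a compressed encoding of the input, on which suffix
trees can be maintained faster.\footnote{This summary of~\cite{GJJ14} is from
memory. No proof below depends on it.} We keep the greedy strategy of these
papers, but answer the comparisons from ordinary prefix tables, each computed
from scratch when first needed. Their total length turns out to be linear. The
linear time computation of a prefix table~\cite{ML} is the only result we use
without proof.

\section{Preliminaries}

A \emph{border} of a word is a prefix that is also a suffix. It is
\emph{proper} if it is shorter than the word. An integer $d\ge1$ is a
\emph{period} of $w$ if $w[x]=w[x-d]$ whenever $d<x\le|w|$. For $d\le|w|$ this
means that $w$ has a border of length $|w|-d$. We say that $d$ \emph{breaks at}
$y$ if it is a period of $w[1\td y-1]$ but not of $w[1\td y]$. The following
fact is the familiar first step towards the periodicity lemma.

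\begin{lemma}\label{two}
If $d,d'$ are periods of $w[1\td y-1]$ and $d+d'<y$, then $w[y-d]=w[y-d']$.
In particular, $d$ breaks at $y$ if and only if $d'$ does.
\end{lemma}
\begin{proof}
Both letters equal $w[y-d-d']$. \qed
\end{proof}

Let $\pi[j]$ be the length of the longest proper border of $w[1\td j]$. Then
$p_j=j-\pi[j]$ is the smallest period of $w[1\td j]$, and
$p_1\le p_2\le\cdots$. For $j<|w|$, let $\pi'[j]$ be the largest length $b$ of
a proper border of $w[1\td j]$ with $w[b+1]\ne w[j+1]$, or $-1$ if there is
none. We put $\pi[0]=\pi'[0]=-1$. For $1\le j<|w|$,
\begin{equation}\label{strict}
\pi'[j]=\begin{cases}
j-p_j&\text{if }p_{j+1}>p_j,\\
\pi'[j-p_j]&\text{if }p_{j+1}=p_j.
\end{cases}
\end{equation}
Indeed, in the first case $w[j+1]\ne w[\pi[j]+1]$, so the longest proper border
qualifies. In the second these letters are equal, and the remaining borders are
the proper borders of $w[1\td\pi[j]]$. In both cases $j-\pi'[j]\ge p_j$.

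For $0\le q<|w|$ and any letter $c$, let $\delta(q,c)$ be the length of the
longest prefix of $w$ that is a suffix of $w[1\td q]c$. It depends only on
$w[1\td q+1]$ and $c$. Put $\delta(-1,c)=0$. A nonempty proper border of
$w[1\td q]c$ is a proper border of $w[1\td q]$ followed by $c$, and therefore
\begin{equation}\label{auto}
\pi[q+1]=\delta(\pi[q],w[q+1]),\qquad
\delta(q,c)=\begin{cases}
q+1&\text{if }c=w[q+1],\\
\delta(\pi[q],c)&\text{otherwise.}
\end{cases}
\end{equation}
If $\delta(q,c)=a>0$, we speak of an \emph{edge} in \emph{row} $q$ with
\emph{label} $c$ and \emph{target} $a$. Note that $c=w[a]$, so the edges of a
row have distinct targets. Let $k(q)$ be their number, with $k(-1)=0$.

The edge with target $q+1$ is \emph{forward} and the others are
\emph{backward}. The \emph{shift} of a backward edge is $s=q+1-a$, where
$1\le s\le q$. As $w[a]\ne w[q+1]$, the shift breaks at $q+1$. So $s$
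determines $q$ and $a$: \emph{distinct backward edges have distinct shifts}.
This is the standard proof of Simon's bound~\cite{Simon} of $2|w|$ edges in
total.

\begin{lemma}\label{three}
If $a>b>c$ are values of $\delta(q,\cdot)$, then $b+c\le a$. Consequently
every row has $\Oh(\log|w|)$ edges.
\end{lemma}
\begin{proof}
We may assume $c>0$. The prefixes of lengths $a-1$, $b-1$ and $c-1$ are
suffixes of $w[1\td q]$, so $a-b$ and $a-c$ are periods of $w[1\td a-1]$. The
labels $w[b]$ and $w[c]$ differ, so Lemma~\ref{two} gives $(a-b)+(a-c)\ge a$.
In particular $c<a/2$, so the sorted targets halve at every second step. \qed
\end{proof}

\section{Real time border array validation}\label{secpi}

An array $A$ is \emph{valid} if it is the border array of some word. Put
$A[0]=-1$. Given a valid $A[1\td i-1]$, a \emph{candidate at $i$} is a value of
$A[i]$ that keeps it valid.

By~\eqref{auto}, the targets of row $q$ are $q+1$ and the targets of row
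$\pi[q]$ other than $\pi[q+1]$. So the targets, and the numbers $k(q)$, are the
same for all words with a given border array. By~\eqref{auto} again,
\emph{the candidates at $i$ are $0$ and the targets of row $A[i-1]$}, the value
$0$ being produced by a fresh letter. This correspondence, and the greedy choice
of letters below, are known~\cite{DLL05,DLL09}.

\begin{tabbing}
\quad\=\quad\=\kill
\textsc{Check-$\pi$}\\
\>\textbf{for} $i=1,2,\ldots$ \textbf{do}\quad(round $i$)\\
\>\>$q\gets A[i-1]$, $a\gets A[i]$\\
\>\>\textbf{if} $a=0$ \textbf{then} $w[i]\gets k(q)+1$\\
\>\>\textbf{else if} $0<a<i$ and $\delta(q,w[a])=a$ \textbf{then} $w[i]\gets w[a]$\\
\>\>\textbf{else} reject
\end{tabbing}

\begin{lemma}\label{correct}
\textsc{Check-$\pi$} passes round $i$ if and only if $A[1\td i]$ is valid. In
that case $w[1\td i]$ has this border array and uses the fewest possible
letters, and each row $j<i$ has labels exactly $1,\ldots,k(j)$.
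\end{lemma}
\begin{proof}
We use induction on $i$. A nonzero $a$ is accepted exactly when it is a target
of row $q$. If $a=0$, the letter $k(q)+1$ is not a label of row $q$. Either way
$\pi[i]=\delta(q,w[i])=a$. The labels of row $i-1$ are $1,\ldots,k(q)$ together
with $w[i]\le k(q)+1$, so they again form an initial segment.

If $a=0$, then in any word with this border array the $i$-th letter differs
from the $k(q)$ labels of row $q$. So $k(q)+1$ letters are necessary whenever
we use the letter $k(q)+1$. \qed
\end{proof}

\subsubsection*{Building the automaton}
To supply $\delta$ and $k$, a \emph{builder} writes the edges into one array,
ordered by row and then by label. It records the number $S[q]$ of edges before
row $q$. For a complete row, $k(q)=S[q+1]-S[q]$. By Lemma~\ref{correct},
$\delta(q,c)$ is the target of edge number $S[q]+c$ if $c\le k(q)$, and is $0$
otherwise.

While writing row $q$ the builder holds $r=\pi[q]$, initially $-1$.
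Following~\eqref{auto}, for $c=1,\ldots,\max(k(r),w[q+1])$ it writes $q+1$ if
$c=w[q+1]$ and $\delta(r,c)$ otherwise. With the last of these edges it records
$S[q+1]$ and sets $r\gets\delta(r,w[q+1])$. Each edge takes constant time, and
old entries of $A$ are never read.

At the end of round $i$ we let the builder write two edges. It stops earlier
only if rows $0,\ldots,i-1$ are complete.

\begin{lemma}\label{ready}
After round $i$, row $A[i]$ is complete.
\end{lemma}
\begin{proof}
Let $q=A[i]$ and suppose that row $q$ is incomplete. Let $t\le i$ be the last
round after which rows $0,\ldots,t-1$ were complete, allowing $t=0$. Then
$t\le q$. In rounds $t+1,\ldots,i$ the builder wrote $2(i-t)$ edges, all in rows
$t,\ldots,q$.

We count the edges of these rows. The shift $s$ of a backward edge in row $j$
breaks at $j+1\le i$, whereas the period $p=i-q$ of $w[1\td i]$ does not. By
Lemma~\ref{two}, $s+p>j\ge t$. So $t-p<s\le q$, which leaves at most $i-t$
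backward edges. There are $q-t+1\le i-t$ forward edges. Hence all edges of
these rows have been written, a contradiction. \qed
\end{proof}

Thus every round takes constant time, and so does testing whether a given
number is a candidate at the next position.

\subsubsection*{Saving memory}
Let $L=\Theta(\log n)$ be the word size. Let $p$ be the smallest period of
$w[1\td 2L]$ and $z$ the position where it breaks. Put $z=\infty$ if $|w|<2L$
or $p$ never breaks. Since $z$ is the first index above $2L$ with
$A[z]\ne A[z-1]+1$, we learn it in round $z$, before any edge with target $z$
is written. Call a backward edge \emph{heavy} if its target exceeds $2L$ and
differs from $z$. The next lemma takes the place of the bound on distinct
values of $\pi'$ in~\cite{GJJ09}.

\begin{lemma}\label{heavy}
Among any $L$ consecutive integers, at most two are shifts of heavy edges.
\end{lemma}
\begin{proof}
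Take heavy edges with shifts $s$ and $s+d$, where $1\le d\le L$, and with
targets $a$ and $a'$ respectively. Then
\begin{align*}
w[s+x]&=w[x]&&\text{for }0<x<a,\text{ but not for }x=a,\\
w[s+x]&=w[x-d]&&\text{for }d<x<a'+d,\text{ but not for }x=a'+d.
\end{align*}
Let $y=\min(a,a'+d)>2L$. Then $d$ is a period of $w[1\td y-1]$. Moreover
$w[y]\ne w[y-d]$. If $a\ne a'+d$, this is because exactly one of these letters
equals $w[s+y]$. If $a=a'+d$, they label two different edges of one row.

So $d$ breaks at $y$. As $p\le d\le L$, Lemma~\ref{two} applied at $\min(y,z)$
gives $y=z$. Since $a\ne z$, we conclude that $a>z=a'+d>a'$. If three heavy
edges had shifts among $L$ consecutive integers, the target of the middle one
would be both below and above $z$. \qed
\end{proof}

So there are $\Oh(n/L)$ heavy edges, and we append their targets to a separate
array of full words. In the main array each edge gets a code of $\Oh(\log L)$
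bits: either its target, if that is at most $2L$, or one of the marks
\emph{forward}, \emph{target $z$} and \emph{heavy}. To locate heavy targets we
also record the number $H[e]$ of heavy edges among the first $e$ edges.

The sequences $S$ and $H$ have $\Oh(n)$ terms and grow by $\Oh(L)$ per term, by
Lemma~\ref{three}. We use the usual sampling: every $L$-th term is stored in a
full word, and each term is stored as its difference from the latest sample, in
$\Oh(\log L)$ bits. The letters of $w$ are $\Oh(L)$, so they fit in
$\Oh(\log L)$ bits too.

Altogether we have a constant number of arrays with fixed-width fields. We pack
them into words and interleave them in memory, so reading or appending a field
takes constant time. They occupy $\Oh(n\log L)$ bits, and we have proved the
following.

\begin{theorem}\label{thmpi}
A border array of length $n$ can be validated in real time using
$\Oh(n\log\log n)$ bits, that is, $o(n)$ machine words. The algorithm reads its
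input once and outputs, letter by letter, a witness over a smallest alphabet.
\end{theorem}

\section{Linear time strict border array validation}

The value $\pi'[n]$ depends on $w[n+1]$. So, as in~\cite[Sect.~4]{GJJ09}, the
online problem is to decide for $n=1,\ldots,N$ whether $A'[1\td n]$ has a
\emph{witness}: a word of length $n+1$ with $\pi'[1\td n]=A'[1\td n]$. We put
$A'[0]=-1$.

\subsubsection*{The algorithm}
Following~\cite{GJJ09}, we maintain the largest border array compatible with
the input. It has a final part $A[1\td i-1]$, which has been fed to
\textsc{Check-$\pi$}, followed by the tentative values $x-P$ at positions
$x\ge i$. Thus $P$ is a guess for the smallest period of the witness. We try
$P=1,2,3,\ldots$ in turn, using the test
\[
\Fits(j):\quad i-P\text{ is a candidate at }i,\text{ and }
A'[x]=A'[x-P]\text{ for all }i\le x\le j.
\]
The entry $\last[p]$ holds the last position $x$ read so far with $x-A'[x]=p$,
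or $0$ if there is none.

\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\kill
\textsc{Check-$\pi'$}\\
\>$i\gets1$, $P\gets1$\\
\>\textbf{for} $n=1,2,\ldots$ \textbf{do}\quad(round $n$)\\
\>\>\textbf{if} $A'[n]<-1$ or $A'[n]\ge n$ \textbf{then} reject\\
\>\>$\last[n-A'[n]]\gets n$\\
\>\>\textbf{while not} $\Fits(n)$ \textbf{do}\\
\>\>\>$j\gets\last[P]$\\
\>\>\>\textbf{if} $j\ge i$ \textbf{then}\quad(\emph{commit} $P$)\\
\>\>\>\>\textbf{if not} $\Fits(j-1)$ \textbf{then} reject\\
\>\>\>\>feed $i-P,\ldots,j-P$ to \textsc{Check-$\pi$} as $A[i\td j]$\\
\>\>\>\>$i\gets j+1$\\
\>\>\>$P\gets P+1$\\
\>\>\>\textbf{if} $P>i$ \textbf{then} reject\\
\>\>accept $A'[1\td n]$
\end{tabbing}

\begin{lemma}\label{correct2}
\textsc{Check-$\pi'$} accepts $A'[1\td n]$ if and only if it has a witness. A
witness over a smallest alphabet is then obtained by taking the word of
\textsc{Check-$\pi$} for the array $A[1],\ldots,A[i-1],i-P$ and extending it
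with period $P$.
\end{lemma}
\begin{proof}
Say that a word of length at least $i$ \emph{agrees} if
$\pi[1\td i-1]=A[1\td i-1]$ and $p_i\ge P$. We claim that at every test of the
loop condition $P\le i\le n+1$, the array $A[1\td i-1]$ is valid, and
\begin{enumerate}
\item[(a)] every witness of $A'[1\td n]$ agrees;
\item[(b)] every word that agrees has $\pi'[1\td i-1]=A'[1\td i-1]$.
\end{enumerate}
This holds initially. It survives increasing $n$, since a prefix of a witness
is a witness of the shorter input.

Suppose that $\Fits(n)$ fails. Consider a witness with $p_i=P$, and let $e$ be
its last position with $p_e=P$. Then $e\le n$, as otherwise \eqref{strict}
would give $\Fits(n)$. By~\eqref{strict}, $e-A'[e]=P$, while
$x-A'[x]\ge p_x>P$ for $e<x\le n$. Hence $\last[P]=e\ge i$. So if
$\last[P]<i$, no witness has $p_i=P$, and increasing $P$ preserves (a) and~(b).

If instead $j=\last[P]\ge i$, every witness has
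$P\le p_i\le p_j\le j-A'[j]=P$. By the previous paragraph it satisfies
\begin{equation}\label{slope}
p_i=\cdots=p_j=P<p_{j+1}.
\end{equation}
So $\Fits(j-1)$ is necessary for a witness to exist, and (a) holds after the
update. If $\Fits(j-1)$ holds, the values fed are valid, because $i-P$ is a
candidate and the previous value plus one always is. A word that agrees after
the update also agreed before it, and satisfies~\eqref{slope}. Then
\eqref{strict}, $\Fits(j-1)$ and $A'[j]=j-P$ give $\pi'[x]=A'[x]$ for
$x=i,\ldots,j$ in turn. This proves (b).

Rejecting when $P>i$ is correct by (a), since $p_i\le i$.

Finally, suppose that $\Fits(n)$ holds. The word in the statement agrees and
has $p_i=\cdots=p_{n+1}=P$, so it is a witness by (b) and~\eqref{strict}. If
$P<i$, it uses only as many letters as $A[1\td i-1]$ requires, and by (a) every
witness needs that many. If $P=i$, then (a) also forces $\pi[i]=0$ in every
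witness, and the same argument applies to the first $i$ positions. \qed
\end{proof}

\subsubsection*{Answering the tests}
The loop body runs at most $N+1$ times in total, since it increases $P$.
Candidates are tested in constant time by Sect.~\ref{secpi}. We evaluate
$\Fits(j-1)$ by direct comparison. This and the feeding take $\Oh(N)$ time in
total, as afterwards we reject or move $i$ past $j$. It remains to perform the
comparisons in $\Fits(n)$.

Let $i_0,P_0$ be the values of $i,P$ at the start of round $n$, and let
$m=n-P_0$. These values satisfy $\Fits(n-1)$, so
\begin{equation}\label{known}
A'[x]=A'[x-P_0]\qquad\text{for }i_0\le x<n.
\end{equation}
Hence the first test of the round only compares $A'[n]$ with $A'[m]$. A later
test with $i\ge n$ also makes at most one comparison. Consider a later test
with $i<n$, and let $d=P-P_0$, so that $1\le d<m$. By~\eqref{known}, its
comparisons amount to
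\begin{equation}\label{test}
A'[n]=A'[m-d]\qquad\text{and}\qquad A'[y]=A'[y-d]\ \text{ for }i-P_0\le y<m.
\end{equation}
The second condition says that $Z_m[d]\ge n-i$, where $Z_m[d]$ is the length of
the longest common suffix of $A'[0\td m-1]$ and $A'[0\td m-1-d]$.

Given a string of length $m$, the lengths of its longest common prefixes with
all its suffixes can be computed in $\Oh(m)$ time, using only equality tests on
symbols (\cite{ML}, see also \cite[Ch.~1]{Gusfield}). Applied to the reversal
of $A'[0\td m-1]$, this yields the whole table $Z_m$. We compute $Z_m$ the
first time it is needed and keep it. Apart from these computations, $\Fits(n)$
takes constant time.

\subsubsection*{Running time}
We show that a table is either paid for by the progress of $i$ and $P$, or
belongs to a geometrically growing sequence of lengths.

\begin{lemma}\label{tables}
The numbers $m$ for which $Z_m$ is computed sum to at most $12N$.
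\end{lemma}
\begin{proof}
A rejecting round contributes at most $N$. Consider an accepting round $n$ that
computes $Z_m$ and ends with the values $i_1,P_1$. Put
\[
d=P_1-P_0,\qquad b=i_1-P_0=(i_1-i_0)+(i_0-P_0),
\]
so that $1\le d\le b$. The first test failed, so $A'[n]\ne A'[m]$. Also, $P_0$
was not committed. Indeed, \eqref{known} gives $A'[x]<x-P_0$ for $i_0\le x<n$,
so a commit would have set $i=n+1$, and no table would have been needed.

We first bound the sum of the numbers $b$. Each value of $P$ is tried with a
single value of $i$. Let $Q_1<Q_2<\cdots$ be the values of $P$, over the whole
run, for which $i-P$ is a candidate at $i$. They lie between $1$ and $N+1$, and
$i$ changes only when one of them is committed. We have $P_0=Q_t$ for some $t$.
Here $t>1$, because leaving $Q_1=1$ uncommitted causes rejection, and $Q_{t+1}$
exists, because the round accepts.

The three numbers
\[
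i_0-Q_{t-1}\;>\;i_0-Q_t\;>\;i_0-Q_{t+1}
\]
are candidates at $i_0$. For the last two, this holds because $Q_t$ and
$Q_{t+1}$ are both tried with $i=i_0$. The same is true of $Q_{t-1}$ unless it
was committed, and then the first number is $A[i_0-1]+1$. Lemma~\ref{three} now
gives $i_0-P_0\le Q_{t+1}-Q_{t-1}$. Different rounds under consideration have
different $t$, so the terms $i_0-P_0$ sum to at most $2N$. The terms $i_1-i_0$
sum to at most $N$. Thus $\sum b\le3N$, and the rounds with $m\le3b$ contribute
at most $9N$.

In the remaining rounds $b<m/3$. In particular $i_1<n$, and the successful
test~\eqref{test} gives
\[
A'[y]=A'[y-d]\ \text{ for }b\le y<m,\qquad A'[m]\ne A'[m-d].
\]
Suppose that two such rounds have parameters $(m,b,d)$ and $(m',b',d')$ with
$m<m'\le2m$. Then $d\le b<m/3$ and $d'\le b'<2m/3$, so $m-d'>b$ and $m-d>b'$.
As in Lemma~\ref{two},
\[
A'[m]=A'[m-d']=A'[m-d'-d]=A'[m-d],
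\]
a contradiction. No table is computed twice, so these values of $m$, when
sorted, more than double at each step. They sum to at most $2N$. \qed
\end{proof}

Lemmas~\ref{correct2} and~\ref{tables} give the second result.

\begin{theorem}
A strict border array of length $N$ can be validated online in $\Oh(N)$ total
time. After each accepted entry the algorithm knows the minimum alphabet size,
and on request it outputs a witness over such an alphabet in time linear in the
length of the witness.
\end{theorem}

\subsubsection*{Remarks}
The shifted table $g[j]=\pi'[j-1]+1$, also treated in~\cite{GJJ09}, is
validated by checking $g[1]=0$ and running \textsc{Check-$\pi'$} on
$A'[n]=g[n+1]-1$. This section does not need the memory bound of
Theorem~\ref{thmpi}, so it is independent of Lemma~\ref{heavy}.

\section*{Open problems}
We have not addressed two questions of~\cite{GJJ09}: whether real time
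validation of $\pi$ can meet their lower bound of $\Omega(n)$ bits, and whether
it is possible on a pointer machine. Lemma~\ref{heavy} holds for every $L$,
which may help with the first. Also, a single round of \textsc{Check-$\pi'$}
can take linear time. Can $\pi'$ be validated in real time?

\end{document}
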